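# A regular expression for a positive cone of an amalgam times ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín, Rivas and Su proved that $(A*B)\times\mathbb Z$ has a regular left-order whenever $A$ and $B$ do, and extended this to amalgams of finitely many groups with regular relative positive cones. We give a short proof of the full theorem. The relative cone is the semigroup generated by one explicit set, so closure under products and regularity are immediate. What remains is a count of letters, which uses only the normal form theorem for amalgams. We also give a short proof of their theorem on general transducers.

## 1. Introduction

Let $C$ be a subgroup of a group $H$. A *positive cone of $H$ relative to $C$* is a subsemigroup $P$ such that $H=P\sqcup C\sqcup P^{-1}$. For $C=\{1\}$ this is a *positive cone*, the set of elements greater than $1$ in a left-order.

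A subset of $H$ is *regular* (or *rational*) if it is the image of a regular language under a monoid homomorphism $X^*\to H$, with $X$ finite. If $H$ is finitely generated, $X$ may be taken to be any finite monoid generating set, by substituting words for letters. A left-order is regular if its positive cone is. We write $U^+$ for the set of nonempty products of elements of $U$.

### Known results

Hermiller and Šunić [HS] showed that a free product of two nontrivial finitely generated groups has no regular positive cone. In contrast, Su found finitely generated positive cones on $F_2\times\mathbb Z$ [Su1], and later on $F_n\times\mathbb Z$ for all even $n$ [Su2, Su3]. The general result is due to Antolín, Rivas and Su. We use the numbering of the arXiv version of their paper.

**Theorem A** ([ARS, Theorem 5.14]). *Let $G_1,\dots,G_n$ be finitely generated groups with a common subgroup $C$. Suppose that each $G_i$ has a regular positive cone relative to $C$, and that $C$ has a regular positive cone. Let $G$ be the free product of the $G_i$ amalgamated over $C$. Then $G\times\mathbb Z$ has a regular positive cone.*

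The case $n=2$, $C=\{1\}$ is the statement about $(A*B)\times\mathbb Z$. The proof in [ARS] has four stages.

1. It imports an ordering quasi-morphism $\tau\colon G\to\mathbb Z$ from Dicks–Šunić [DS] and Antolín–Dicks–Šunić [ADS], who construct orders on Bass–Serre trees.
2. It assembles automata for the positive and negative cones of the factors into a transducer computing $\tau$ (Lemma 5.7 and Proposition 5.8).
3. It shows that $\{(g,m):\tau(g)+2m>0\}$ is a relative positive cone (Lemma 5.1 and Proposition 5.11).
4. It converts the transducer into an automaton for this cone, and verifies a "balancing property" by induction (Theorem 5.12).

The later account in [Su2, Chapter 13] follows the same route. I know of no other proof.

### What is new

We replace all four stages, including the results imported in the first, by the following statement.

**Theorem 1.** *Let $G$ be the free product of arbitrary groups $G_1,\dots,G_n$ amalgamated over a common subgroup $C$, and let $P_i$ be a positive cone of $G_i$ relative to $C$. Let $\langle z\rangle$ be infinite cyclic, and put*
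$$
S=z\,(G_1\cup z^{-1}P_1)(G_2\cup z^{-1}P_2)\cdots(G_n\cup z^{-1}P_n)\ \subseteq\ G\times\langle z\rangle .
$$
*Then $S^+$ is a positive cone of $G\times\langle z\rangle$ relative to $C=C\times\{1\}$.*

Sections 2 and 3 contain the entire proof of Theorems 1 and A. It uses no trees, quasi-morphisms or transducers, and constructs no automaton.

The last two sections are complements. Section 4 shows that $S^+$ is exactly the cone of [ARS], and recovers the quasi-morphism inequality as a consequence. Section 5 gives a short proof of [ARS, Theorem 5.12] for arbitrary transducers, since that statement is also called the main theorem there.

The general strategy is classical: generate a semigroup, then show that it is "acyclic" and that it "compares" every element. It goes back to Dehornoy's ordering of the braid groups and is used in [DD, N, I]. Some elements of $S$ resemble the generators $gz^{-1}h$ that Ito [I] uses for cyclic amalgams of groups with finitely generated cones. On reduced words, the count $d$ below is an affine function of the Dicks–Šunić weight. The new ingredients are the set $S$ and the observation that $d$, extended to unreduced words, never increases under reduction.

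## 2. Three standard facts

**(F1) Regular sets.** Finite subsets and finitely generated subgroups are regular. If $U$ and $V$ are regular, so are $U\cup V$, $UV$ and $U^+$, by the corresponding closure properties of regular languages.

**(F2) Relative cones.** If $P$ is a positive cone of $H$ relative to $C$, then $CP=PC=P$.

Indeed, let $p\in P$ and $c\in C$. Then $pc\notin C$. If $pc=q^{-1}$ with $q\in P$, then $qp=c^{-1}\in P\cap C$, which is impossible. So $pc\in P$, and symmetrically $cp\in P$. It follows that if $Q$ is a positive cone of $C$, then $P\cup Q$ is a positive cone of $H$.

**(F3) Normal forms.** Let $G$ be the amalgam of the $G_i$ over $C$. A *word* is a nonempty sequence $w=(g_1,\dots,g_k)$ in which each letter $g_j$ carries a specified index $i_j$ with $g_j\in G_{i_j}$. Its *value* is $\overline w=g_1\cdots g_k\in G$. It is *reduced* if no letter lies in $C$ and adjacent letters have different indices.

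By the normal form theorem for amalgams [Se, §I.1.2], the values of reduced words are exactly the elements of $G\setminus C$.

## 3. The proof

**Proof of Theorem 1.** Call a letter $g_j$ *positive* if $g_j\in P_{i_j}$. Call the gap between $g_j$ and $g_{j+1}$ a *break* if $i_j\ge i_{j+1}$. Put
$$
d(w)=1+\#\{\text{breaks of }w\}-\#\{\text{positive letters of }w\}.
$$
We first note that
$$
S^+=\{\,\overline w\,z^m : w\text{ a word},\ m\ge d(w)\,\}. \tag{1}
$$

For "$\subseteq$", a product of $r$ elements of $S$ has the form $\overline w\,z^{r-q}$. Here $w$ has the indices $1,\dots,n$ repeated $r$ times, hence $r-1$ breaks, and $q$ is at most its number of positive letters. So $r-q\ge d(w)$.

For "$\supseteq$", cut $w$ at its breaks. Each piece $u$ has strictly increasing indices. If $u$ has $p$ positive letters, then $\overline u\,z^{1-p}\in S$, as we see by inserting $1$ at the missing indices. Multiplying over the pieces gives $\overline w\,z^{d(w)}\in S^+$. Larger exponents follow because $z\in S$.

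*Step 1: $S^+\cap C=\varnothing$.* By (1), it suffices to show that $d(w)\ge1$ whenever $\overline w\in C$. We use induction on the length of $w$. A one-letter word with value in $C$ has $d=1$. A longer word with value in $C$ is not reduced, by (F3), so one of two moves applies.

* *Some letter lies in $C$.* Delete it and multiply it into a neighbour, which keeps its index. By (F2), the number of positive letters is unchanged. Deleting an index cannot increase the number of breaks, because $<$ is transitive.
* *Two adjacent letters have the same index.* Replace them by their product. Exactly one break disappears. The number of positive letters falls by at most one, because a product of two positive letters is positive.

Either move gives a shorter word $w'$ with the same value, and $d(w)\ge d(w')\ge1$.

*Step 2: if $h=gz^m\notin C$, then $h$ or $h^{-1}$ lies in $S^+$.* If $g\in C$, then $m\neq0$, and we apply (1) to the one-letter word $(g)$ or $(g^{-1})$.

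Otherwise $g=\overline w$ for a reduced word $w=(g_1,\dots,g_k)$. Let $w^{-1}=(g_k^{-1},\dots,g_1^{-1})$. Each of the $k-1$ gaps is a break in exactly one of $w$ and $w^{-1}$. Each of the $k$ letters is positive in exactly one of them. Hence
$$
d(w)+d(w^{-1})=2+(k-1)-k=1. \tag{2}
$$
So either $m\ge d(w)$ or $-m\ge d(w^{-1})$, and (1) applies.

Finally, $S^+$ is a semigroup by definition. It does not contain $1$, by Step 1, so it is disjoint from its inverse. Therefore $G\times\langle z\rangle=S^+\sqcup C\sqcup(S^+)^{-1}$. ∎

**Proof of Theorem A.** Take the $P_i$ regular, and let $Q$ be a regular positive cone of $C$. By Theorem 1 and (F2), $S^+\cup Q$ is a positive cone of $G\times\langle z\rangle$. By (F1), it is regular. ∎

Explicitly, let $X_i$ be a finite monoid generating set of $G_i$, and let the languages $L_i$ and $L_C$ represent $P_i$ and $Q$. Then the cone is represented by
$$
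\Big(z\,(X_1^*\cup z^{-1}L_1)\cdots(X_n^*\cup z^{-1}L_n)\Big)^{+}\ \cup\ L_C .
$$
Thus Theorem A also holds with "regular" replaced by any class of languages that contains the regular languages and is closed under union, concatenation and $L\mapsto L^+$. The context-free languages are one example.

## 4. The cone is that of Antolín, Rivas and Su

The weight used in [DS] and [ARS] is $\tau(g)=0$ for $g\in C$ and, for $g=\overline w$ with $w$ reduced,
$$
\tau(g)=\#\{\text{positive letters}\}-\#\{\text{other letters}\}+\#\{j:i_j<i_{j+1}\}-\#\{j:i_j>i_{j+1}\}.
$$

**Corollary 2.** *The function $\tau$ is well defined, and*
$$
S^+=\{gz^m:\tau(g)+2m>0\}. \tag{3}
$$
*Moreover, $\tau$ takes odd values outside $C$, and for all $g,h\in G$,*
$$
\tau(g^{-1})=-\tau(g),\qquad \tau(gh)\ge\tau(g)+\tau(h)-1. \tag{4}
$$

*Proof.* Let $w$ be a reduced word for $g$ with $k$ letters, $p$ positive letters and $b$ breaks. The formula for $\tau$ gives
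$$
p-(k-p)+(k-1-b)-b=1-2d(w).
$$
By (1) and (2), $gz^m$ lies in $S^+$ for $m\ge d(w)$ and in $(S^+)^{-1}$ for $m<d(w)$. Thus $d(w)=\min\{m:gz^m\in S^+\}$ depends only on $g$. So $\tau(g)$ is well defined and odd, and (3) holds for $g\notin C$. For $g\in C$, both sides of (3) require exactly that $m>0$.

The first part of (4) follows from (2). If $g,h\notin C$, then $gz^{(1-\tau(g))/2}$ and $hz^{(1-\tau(h))/2}$ lie in $S^+$. So does their product, and (3) gives $\tau(gh)+2-\tau(g)-\tau(h)\ge1$. If $g$ or $h$ lies in $C$, then $\tau(gh)=\tau(g)+\tau(h)$ by (F2). ∎

## 5. Arbitrary transducers

Now let $G$ be any group with a finite monoid generating set $\pi\colon X^*\to G$, and let $\tau\colon G\to\mathbb Z$ be a function. A *$\tau$-transducer* is a finite directed graph with an initial vertex and a set of accepting vertices. Each edge has an input $x\in X\cup\{\epsilon\}$ and an output $u\in\{t,t^{-1}\}^*$. Two conditions are required:

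* every $g\in G$ is the value of the input of some accepting path;
* every accepting path with input value $g$ has output value $t^{\tau(g)}$ in the infinite cyclic group $\langle t\rangle$.

**Theorem B** ([ARS, Theorem 5.12]). *If a $\tau$-transducer exists, then $P_\tau=\{gz^m:\tau(g)+2m>0\}$ is a regular subset of $G\times\langle z\rangle$.*

In [ARS], $\tau$ is also assumed to vanish on a subgroup $C$, to take odd values elsewhere, and to satisfy (4). Then $gz^m\mapsto\tau(g)+2m$ satisfies (4) as well and vanishes exactly on $C$, so $P_\tau$ is a positive cone relative to $C$. Regularity does not need these assumptions.

*Proof.* Put $z=t^2$, so that $K=G\times\langle z\rangle$ has index two in $G\times\langle t\rangle$. Relabel each edge of the transducer by the group element $\pi(x)u^{-1}$. The products along accepting paths form the set $\Gamma=\{gt^{-\tau(g)}:g\in G\}$, which is therefore regular. By (F1), so is
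$$
R=\Gamma\,\{t\}^+=\{gt^j:\tau(g)+j>0\}.
$$
We have $P_\tau=R\cap K$, and it remains to see that this is regular in $K$.

Take a finite automaton for $R$, with initial vertex $q_0$ and edges labelled by group elements. Replace each vertex $q$ by $(q,0)$ and $(q,1)$. Replace each edge $q\xrightarrow{h}q'$ by the two edges
$$
(q,e)\xrightarrow{\ t^{e}ht^{-e'}\ }(q',e'),\qquad e=0,1,
$$
where $e'\in\{0,1\}$ is the unique value that puts the label in $K$.

A path from $q_0$ with product $h$ lifts uniquely to a path from $(q_0,0)$. If the lift ends at $(q,e)$, its product telescopes to $ht^{-e}\in K$, so $e=0$ exactly when $h\in K$. Start at $(q_0,0)$ and accept at the vertices $(q,0)$ with $q$ accepting. This automaton has labels in $K$ and accepts exactly $R\cap K$. ∎

The doubling of states already appears in [ARS]. Here it is the standard Reidemeister–Schreier rewriting for a subgroup of index two, which removes the case analysis and the balancing induction. This rewriting is applied to finitely generated cones in [Su1, Su3].

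## References

[ADS] Y. Antolín, W. Dicks and Z. Šunić, *Left relatively convex subgroups*, arXiv:1503.01736.

[ARS] Y. Antolín, C. Rivas and H. L. Su, *Regular left-orders on groups*, J. Comb. Algebra 6 (2022), 265–314; arXiv:2104.04475.

[DD] T. V. Dubrovina and N. I. Dubrovin, *On braid groups*, Sb. Math. 192 (2001), 693–703.

[DS] W. Dicks and Z. Šunić, *Orders on trees and free products of left-ordered groups*, arXiv:1405.1676.

[HS] S. Hermiller and Z. Šunić, *No positive cone in a free product is regular*, Internat. J. Algebra Comput. 27 (2017), 1113–1120.

[I] T. Ito, *Construction of isolated left orderings via partially central cyclic amalgamation*, arXiv:1107.0545.

[N] A. Navas, *A remarkable family of left-ordered groups: central extensions of Hecke groups*, J. Algebra 328 (2011), 31–42.

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[Su1] H. L. Su, *Formal language convexity in left-orderable groups*, arXiv:1905.13001.

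[Su2] H. L. Su, *A toolbox for left-orders of low complexity*, Ph.D. thesis, Universidad Autónoma de Madrid, 2025; arXiv:2512.07035.

[Su3] H. L. Su, *Finitely generated positive cones in $F_n\times\mathbb Z$*, arXiv:2608.31103.
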